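\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\pbpo}{\texorpdfstring{PBPO$^{+}$}{PBPO+}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sys}{\mathcal{T}}
\newcommand{\ww}{\mathbf{wt}}
\newcommand{\W}{\mathbf{wt}_{\mathbb{T}}^{\mathcal{A}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pb}[2]{\langle #1 \mid #2 \rangle}

\title[A Short Proof of Termination by Weighted Subgraph Counting]
{A Short Proof of Termination\\ by Weighted Subgraph Counting}
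\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Overbeek and Endrullis on termination
of \pbpo{} graph transformation by weighted subgraph counting. The morphisms
to be counted are sorted by their type in the rule, and the two sides of a
rewrite step are compared one type at a time, using a single inequality about
pullback squares. The proof is self-contained and covers the theorem in its
full generality, including non-linear rules and non-monic context typings.
\end{abstract}

\maketitle

\section{Introduction}

A termination criterion for graph transformation must turn information about a
rule into a statement about every graph to which the rule applies. Overbeek and
Endrullis~\cite{OE23,OE24} found such a criterion for the algebraic framework
\pbpo{}. They weigh an object by counting morphisms into it from a few fixed
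objects. Their main theorem~\cite[Theorem~4.24]{OE24} lists conditions on a
rule under which this weight drops in every step. It is purely categorical, and
it allows rules that duplicate and merge.

Their proof follows individual morphisms through the step. It constructs a
bijection for the morphisms that lie in the right-hand pattern, and a map that
slides all other morphisms to the left. This map must then be shown to be well
defined, to stay within the counted class, to be injective, and to avoid the
morphisms counted in the match. Eight auxiliary results lead up to the final
count.

In this paper, we derive the same theorem from two lemmas of a few lines each.
Both sides of a step come with a morphism into an object of the rule, and so
every counted morphism has a \emph{type}. Counting one type at a time helps in
two ways:
\begin{enumerate}
\item Sliding becomes two applications of one inequality, which follows
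directly from the universal property of a pullback.
\item Injectivity and disjointness need no diagrammatic argument. Morphisms of
different types are different, and the hypotheses of the theorem say that the
relevant types are different.
\end{enumerate}
The only outside fact that the proof uses is that pullback squares compose.

We first fix notation (Section~\ref{sec:prelim}) and recall \pbpo{}
(Section~\ref{sec:background}). We then state and prove the theorem
(Section~\ref{sec:main}). Two examples follow (Section~\ref{sec:examples}),
after which we compare the proof with earlier work (Section~\ref{sec:related})
and conclude (Section~\ref{sec:conclusion}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic Notions}

We work in a category $\CC$ with pullbacks, and write $gf$ for $g \circ f$. Two
pullback squares pasted along a common edge form a pullback
square~\cite[Proposition~2.5.9]{Bor94}.

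\begin{notation}
As in~\cite{OE24}, $\pb{f}{g}$ is the pullback of $f$ along $g$, so that
$g \pb{f}{g} = f \pb{g}{f}$. If $\AR$ is a class of morphisms, then $\AR(X,Y)$
consists of its members $X \to Y$. For a set of objects $\TT$, we put
$\AR(\TT,Y) = \bigcup_{T \in \TT} \AR(T,Y)$, and likewise for $\Hom$.
\end{notation}

\begin{defi}[Strong Factorization]
A factorization $h = \gamma s$ is \emph{strong} if the square
$\gamma \circ s = h \circ 1$ is a pullback. A mediating morphism for a pair
$(x,y)$ can only be $y$, so this means that for all $x$ and $y$,
\[
  \gamma x = h y \quad\Longrightarrow\quad x = s y .
\]
\end{defi}

\subsection{Termination}

A set of rules \emph{terminates} if it admits no infinite rewrite sequence. A
set $\sys$ \emph{terminates relative to} a set $\sys'$ if every rewrite
sequence of $\sys \cup \sys'$ has only finitely many $\sys$-steps. This is the
case if some $\mathbb{N}$-valued function on objects drops in every $\sys$-step
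and does not grow in any $\sys'$-step.

\section{Background}
\label{sec:background}

We need nothing about \pbpo{} beyond its definition.

\begin{defi}[\pbpo{} Rewriting~\cite{CDE19,OER23}]
\label{def:step}
A \emph{rule} $\rho$ consists of morphisms $l : K \to L$, $r : K \to R$,
$l' : K' \to L'$, $t_L : L \to L'$ and $t_K : K \to K'$ such that
$t_L l = l' t_K$ is a pullback square. A \emph{step} from $G_L$ to $G_R$ is
given by a strong factorization $t_L = \alpha m$ through $G_L$, where $m$ is
called the \emph{match}. The object $G_R$ is obtained as follows.
\begin{itemize}
\item Form the pullback $\alpha g_L = l' u'$, with apex $G_K$.
\item Let $u : K \to G_K$ be induced by $g_L u = m l$ and $u' u = t_K$.
\item Form the pushout $g_R u = w r$, with apex $G_R$.
\end{itemize}
\end{defi}

In~\cite{OE24}, $u$ is described as the only morphism with $u'u = t_K$.
Lemma~\ref{lem:step}(1) below confirms that the descriptions agree.

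\begin{asm}
As in~\cite{OE24}, every rule considered has a pushout $r' t_K = t_R r$, with
apex $R'$. We call it the \emph{pushout of the rule}.
\end{asm}

Since $r'u'u = t_R r$, the pushout $G_R$ yields a morphism $w' : G_R \to R'$
with $w' g_R = r' u'$ and $w' w = t_R$. So each step gives a commutative
diagram
\[
\begin{tikzcd}[column sep=large]
L \ar[d,"m"'] &
K \ar[l,"l"'] \ar[r,"r"] \ar[d,"u"'] \ar[dr,phantom,"\mathrm{PO}"] &
R \ar[d,"w"] \\
G_L \ar[d,"\alpha"'] &
G_K \ar[l,"g_L"'] \ar[r,"g_R"'] \ar[d,"u'"] \ar[dl,phantom,"\mathrm{PB}"] &
G_R \ar[d,"w'"] \\
L' & K' \ar[l,"l'"] \ar[r,"r'"'] & R'
\end{tikzcd}
\]
whose columns compose to $t_L$, $t_K$ and $t_R$.

\section{Decreasingness by Counting Lifts}
\label{sec:main}

We begin with the measure and the standing assumptions of~\cite{OE24}.

\begin{asm}
\label{asm:A}
We fix a finite set $\TT$ of objects, called \emph{tiles}, a function
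$\ww : \TT \to \mathbb{N}$, and a class of morphisms $\AR$. Every $\AR(X,Y)$ is
finite, and $\AR$ is stable under pullback, under composition, and under
\emph{decomposition}: $gf \in \AR$ implies $f \in \AR$.
\end{asm}

\begin{defi}[Weights]
A morphism $f$ whose domain is a tile $T$ has weight $\ww(f) = \ww(T)$. A set
$S$ of such morphisms has weight $\ww(S) = \sum_{f \in S} \ww(f)$. An object
$G$ has weight $\W(G) = \ww(\AR(\TT,G))$.
\end{defi}

The proof is organized around the following refinement of this count.

\begin{defi}[Types and Lifts]
Let $\gamma : G \to Y$ be given. The \emph{type} of $t : T \to G$ is
$\gamma t$. For any $f : T \to Y$, a \emph{lift} of $f$ is a member of
$\AR(T,G)$ of type $f$. The number of lifts is
\[
  \#_\gamma(f) \;=\; \bigl|\{\, t \in \AR(T,G) \mid \gamma t = f \,\}\bigr| .
\]
\end{defi}

Each member of $\AR(\TT,G)$ has exactly one type, so
\begin{equation}
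\label{eq:types}
  \W(G) \;=\; \sum_{f \in \Hom(\TT,Y)} \ww(f) \cdot \#_\gamma(f) ,
\end{equation}
where only finitely many terms are nonzero. We will expand $\W(G_L)$ along
$\alpha$ and $\W(G_R)$ along $w'$. To compare the two sums, we locate the
pullbacks in a step (Section~\ref{sec:pullbacks}) and determine how $\#$
behaves across a pullback (Section~\ref{sec:base}). The theorem then follows
(Section~\ref{sec:theorem}).

\subsection{The Pullbacks of a Step}
\label{sec:pullbacks}

The following property is one of the hypotheses of the theorem.

\begin{defi}[\pbpo{}-Adhesive~\cite{OE24}]
The pushout of a rule is \emph{\pbpo{}-adhesive} if the following holds for
every commutative cube of the form
\[
\begin{tikzcd}[row sep=1.1em, column sep=1.6em]
& K \ar[dl,"u"'] \ar[rr,"r"] \ar[dd,equal] && R \ar[dl,"w"] \ar[dd,equal] \\
G_K \ar[rr,crossing over,"g_R" near end] \ar[dd,"u'"'] && G_R & \\
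& K \ar[dl,"t_K"'] \ar[rr,"r" near start] && R \ar[dl,"t_R"] \\
K' \ar[rr,"r'"'] && R' \ar[from=uu,crossing over,"w'" near start] &
\end{tikzcd}
\]
If the top face is a pushout and the two faces containing $1_K$ are pullbacks,
then the two faces containing $w'$ are pullbacks.
\end{defi}

\begin{lem}
\label{lem:step}
In every step,
\begin{enumerate}
\item the factorization $t_K = u'u$ is strong; and
\item if the pushout of the rule is \pbpo{}-adhesive, then $w' g_R = r' u'$ is
a pullback square and the factorization $t_R = w'w$ is strong.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u'x = t_K y$. Then $\alpha g_L x = l' t_K y = t_L l y$. As
$t_L = \alpha m$ is strong, $g_L x = m l y = g_L u y$. Also $u'x = u'uy$. So
$x$ and $uy$ agree under both projections of the pullback $G_K$, and $x = uy$.

(2) The step forms a cube as above. One face containing $1_K$ is a pullback
by~(1), and the other is trivially a pullback. The claim is that the faces
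containing $w'$ are pullbacks, which is what \pbpo{}-adhesivity gives.
\end{proof}

\subsection{Counting Across a Pullback}
\label{sec:base}

\begin{lem}[Base Change]
\label{lem:base}
If the square in
\[
\begin{tikzcd}[column sep=large]
& E \ar[r,"b"] \ar[d,"c"'] \ar[dr,phantom,"\mathrm{PB}"] & G \ar[d,"\gamma"] \\
T \ar[r,"e"'] & X \ar[r,"a"'] & Y
\end{tikzcd}
\]
is a pullback, then $\#_\gamma(ae) \le \#_c(e)$, with equality if $a \in \AR$.
\end{lem}

\begin{proof}
By the universal property, $y \mapsto by$ is a bijection from
$\{\, y \mid cy = e \,\}$ to $\{\, t \mid \gamma t = ae \,\}$. If $by \in \AR$,
then $y \in \AR$ by decomposition, which gives the inequality. If $a \in \AR$,
then its pullback $b$ is in $\AR$, so that conversely $y \in \AR$ implies
$by \in \AR$.
\end{proof}

\subsection{The Main Result}
\label{sec:theorem}

Following~\cite{OE24}, we say that $l'$ \emph{preserves an $\AR$-factorization}
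of $k$ if $k = ae$ for some $a$ and $e$ with $a \in \AR$ and $l'a \in \AR$. We
associate two sets of types with a rule $\rho$:
\begin{align*}
\Psi_\rho &= \{\, f \in \AR(\TT,R') \mid \pb{t_R}{f} \text{ is iso} \,\}, \\
\Phi_\rho &= \{\, f \in \Hom(\TT,R') \mid \pb{t_R}{f} \text{ is not iso, and }
               \pb{f}{t_R} \in \AR \,\}.
\end{align*}
The first describes tiles inside the pattern $R$, and the second tiles that
reach into the context. The statement below is~\cite[Theorem~4.24]{OE24}, with
the conditions that it imports from~\cite[Theorem~4.23]{OE24} written out as
condition~(2). Our $\Psi_\rho$ is denoted $\AR(\TT,R')_{\cong}^{t_R}$ there.

\begin{thm}[Decreasingness by Element Counting]
\label{thm:main}
Let $\sys$ and $\sys'$ be disjoint sets of rules. Suppose that every
$\rho \in \sys \uplus \sys'$ satisfies the following.
\begin{enumerate}
\item The pushout of $\rho$ is \pbpo{}-adhesive, and $t_R \in \AR$.
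\item Each $\pb{r'}{f}$ with $f \in \Phi_\rho$ has a right inverse $s_f$, chosen
so that the morphisms $k_f = \pb{f}{r'} \, s_f$ satisfy, for all
$f,g \in \Phi_\rho$:
  \begin{enumerate}
  \item $l'$ preserves an $\AR$-factorization of $k_f$;
  \item $l'k_f = l'k_g$ implies $k_f = k_g$.
  \end{enumerate}
\item There is a set $\Delta_\rho \subseteq \AR(\TT,L)$ such that, for all
$f \in \Phi_\rho$ and $d,d' \in \Delta_\rho$:
  \begin{enumerate}
  \item $l'k_f \neq t_L d$;
  \item $t_L d = t_L d'$ implies $d = d'$;
  \item $\ww(\Delta_\rho) > \ww(\Psi_\rho)$ if $\rho \in \sys$, and
        $\ww(\Delta_\rho) \ge \ww(\Psi_\rho)$ if $\rho \in \sys'$.
  \end{enumerate}
\end{enumerate}
Then every $\rho$-step with match $m \in \AR$ satisfies $\W(G_L) > \W(G_R)$ if
$\rho \in \sys$, and $\W(G_L) \ge \W(G_R)$ if $\rho \in \sys'$.
\end{thm}

\begin{proof}
Fix a step. Note that $r'k_f = f \pb{r'}{f} \, s_f = f$ for all
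$f \in \Phi_\rho$.

\smallskip
\emph{The right side.} Let $t \in \AR(\TT,G_R)$ have type $f = w't$, and put
$p = \pb{t_R}{f}$ and $q = \pb{f}{t_R}$. Then $w'tp = t_R q$, so $tp = wq$ by
Lemma~\ref{lem:step}(2).
\begin{itemize}
\item If $p$ is iso, then $t = wqp^{-1}$ is determined by $f$. Decomposition
gives $qp^{-1} \in \AR$, so $f = t_R \, qp^{-1} \in \AR$ and $f \in \Psi_\rho$.
\item Otherwise, we use that $p \in \AR$, being a pullback of $t_R$. Thus
$wq = tp \in \AR$, decomposition gives $q \in \AR$, and $f \in \Phi_\rho$.
\end{itemize}
So only types in $\Psi_\rho \uplus \Phi_\rho$ have lifts, and those in
$\Psi_\rho$ have at most one. By~\eqref{eq:types},
\begin{equation}
\label{eq:right}
  \W(G_R) \;\le\; \ww(\Psi_\rho)
      + \sum_{f \in \Phi_\rho} \ww(f) \cdot \#_{w'}(f) .
\end{equation}

\emph{The left side.} The types $t_L d$ $(d \in \Delta_\rho)$ and $l'k_f$
$(f \in \Phi_\rho)$ are pairwise distinct, by (2b), (3a), (3b) and
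$r'k_f = f$. Each $t_L d$ has the lift $md$. By~\eqref{eq:types},
\begin{equation}
\label{eq:left}
  \W(G_L) \;\ge\; \ww(\Delta_\rho)
      + \sum_{f \in \Phi_\rho} \ww(f) \cdot \#_{\alpha}(l'k_f) .
\end{equation}

\emph{Comparison.} Let $f \in \Phi_\rho$. By (2a), $k_f = ae$ with
$l'a \in \AR$. Put $c = \pb{u'}{a}$. The morphism $u'$ is a pullback of
$\alpha$ along $l'$ by Definition~\ref{def:step}, and of $w'$ along $r'$ by
Lemma~\ref{lem:step}(2). By pasting, $c$ is a pullback both of $\alpha$ along
$l'a$ and of $w'$ along $r'a$. Applying Lemma~\ref{lem:base} to each,
\begin{equation}
\label{eq:slide}
  \#_{w'}(f) \;=\; \#_{w'}(r'a\,e) \;\le\; \#_c(e)
  \;=\; \#_\alpha(l'a\,e) \;=\; \#_\alpha(l'k_f) .
\end{equation}
Hence the sum in~\eqref{eq:right} is at most the finite sum
in~\eqref{eq:left}, and so
\[
  \W(G_L) - \W(G_R) \;\ge\; \ww(\Delta_\rho) - \ww(\Psi_\rho) .
\]
Condition (3c) completes the proof.
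\end{proof}

\begin{cor}[Termination by Element Counting]
In the situation of Theorem~\ref{thm:main}, suppose that each rule either has
$t_L \in \AR$ or is applied only with matches in $\AR$. Then $\sys$ terminates
relative to $\sys'$. In particular, $\sys \uplus \sys'$ terminates if and only
if $\sys'$ does.
\end{cor}

\begin{proof}
If $t_L = \alpha m \in \AR$, then $m \in \AR$ by decomposition. So
Theorem~\ref{thm:main} applies to every step, and $\W$ takes values in
$\mathbb{N}$.
\end{proof}

\begin{rem}
In~\cite{OE24}, the class $\AR$ is also required to contain all regular
monomorphisms, so that it contains the right inverses $s_f$. We have omitted
this from Assumption~\ref{asm:A}, because the proof uses $s_f$ only to obtain
$r'k_f = f$.
\end{rem}

\section{Examples}
\label{sec:examples}

The first example shows what the types are for a concrete rule. The second
shows where the argument breaks without adhesivity. In both, $l$ and $l'$ are
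identities, and $t_L = t_K$ is an inclusion.

\begin{exa}[{Folding an Edge~\cite[Example~5.2]{OE24}}]
Take finite directed multigraphs, and let $\AR$ be the class of monomorphisms.
The only tile is a non-loop edge, of weight~$1$. Let $L$ be an edge $x \to y$.
Obtain $L'$ by adding a vertex $z$, and a new edge for each of the nine ordered
pairs of vertices. Let $r$ identify $x$ and $y$, so that $R$ is a loop. Since
$t_K$ is monic, the pushout of the rule is a Van Kampen square~\cite{LS05}, and
hence \pbpo{}-adhesive.

The types into $R'$ are its ten edges. The five edges incident to $z$ form
$\Phi_\rho$, and $\Psi_\rho$ is empty. For $f \in \Phi_\rho$, the morphism $k_f$
is the corresponding edge of $K'$, and we may take $a = 1_{K'}$. With
$\Delta_\rho = \{1_L\}$, all conditions hold, so the rule terminates. Note that
a type need not belong to $\AR$: the lifts of the loop at $z$ are the non-loop
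edges between context vertices.
\end{exa}

\begin{exa}[Adhesivity Cannot Be Dropped]
Take finite sets with a binary relation, viewed as simple directed graphs, and
let $\AR$ contain all morphisms. Pushouts of rules in this category need not be
\pbpo{}-adhesive~\cite[Remark~4.9]{OE24}, by a counterexample going back
to~\cite{JLS07}. We check that the theorem then fails as well.

The only tile is a directed path with two edges, of weight~$1$. Let $L$ consist
of two isolated vertices $x$ and $y$, which $r$ merges into a vertex $z$, the
only vertex of $R$. Let $L'$ consist of the paths $i \to x \to o$ and
$i \to y \to o$. Then $R'$ is the path $i \to z \to o$. There is just one type
$f$ into $R'$, and it lies in $\Phi_\rho$. Take the path through $x$ for $k_f$,
and $\Delta_\rho = \varnothing$. Apart from adhesivity, all conditions for
$\rho \in \sys'$ hold.

Now let $\alpha$ be the inclusion of the subgraph $G_L$ of $L'$ with edges
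$i \to x$ and $y \to o$. The step yields $G_R \cong R'$, so the weight grows
from $0$ to $1$. Here $w'g_R = r'u'$ is not a pullback,
and~\eqref{eq:slide} fails.
\end{exa}

\section{Related Work}
\label{sec:related}

The closest work is that of Overbeek and Endrullis~\cite{OE23,OE24}, whose
proof is the only earlier one known to us. The theorem and its hypotheses are
theirs, and so is the plan of treating pattern and context separately and
moving the context tiles to the left. Indeed, the injections implicit
in~\eqref{eq:slide} assemble into their sliding map. Our contribution is to
sort by type first, so that this map never has to be constructed or analyzed.
In the numbering of~\cite{OE24}, the two proofs compare as follows.
\begin{itemize}
\item Their Proposition~4.12, Lemma~4.14 and Corollary~4.15 compute the exact
weight of the tiles in the pattern of $G_R$. An upper bound is enough, and it
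comes from the single equation $tp = wq$.
\item Their Lemmas~4.17, 4.21 and~4.22 and Theorem~4.23 establish the properties
of the sliding map. They are replaced by Lemma~\ref{lem:base}
and~\eqref{eq:slide}. The idea of pulling back along the factor $a$, and then
using decomposition and composition, is taken from their Lemma~4.17.
\item Their Lemma~4.10 gives four identities between pullbacks of a tiling,
which we do not need. The application of adhesivity with which its proof begins
is our Lemma~\ref{lem:step}(2). Our Lemma~\ref{lem:step}(1)
reproves~\cite[Lemma~15]{OER23}, which they cite at that point.
\end{itemize}

The bijection in Lemma~\ref{lem:base} is the standard adjunction between
composition and pullback on slice categories. Counting the morphisms of a given
type is also not new in termination analysis. For the morphisms into a type
graph, such counts occur as exponents in the generalized weighted type graphs of
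Endrullis and Overbeek~\cite{EO26}, which extend the method of Bruggink et
al.~\cite{BKNZ15}. That method concerns DPO rewriting and decomposes a different
measure along pushouts. Qiu~\cite{Qiu25} gives another subgraph counting
criterion, for the narrower setting of injective DPO rules on multigraphs.

\section{Conclusion and Future Work}
\label{sec:conclusion}

The theorem of Overbeek and Endrullis rests on one observation: the typed
objects $G_L$ and $G_R$ have the same pullback to $K'$. Once weights are
expanded by type, the context terms can therefore be compared one by one, and
only the weights of the two patterns remain.

Overbeek and Endrullis propose extending their method to antipatterns, that is,
to counting only those occurrences of a tile that lack a given extension. It
would be interesting to know for which antipatterns an analogue of
Lemma~\ref{lem:base} holds.

\end{document}
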